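\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cores}{cor}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\HH{\overline{H}{}^3}

\begin{document}

\title[Zero-cycles on del Pezzo surfaces]{On the local-global principle for zero-cycles on del Pezzo surfaces of degree one and two}
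\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local-global conjecture of Colliot-Th\'el\`ene and Sansuc on zero-cycles of degree zero for del Pezzo surfaces of degree one over number fields, provided that the Galois group contains the Bertini involution and the decomposition groups at the bad places have squarefree order. There is a similar result in degree two. The proof uses line bundles on curves twisted by a varying Brauer class. The conjecture for arbitrary surfaces of these degrees remains open.
\end{abstract}

\maketitle

Let $k$ be a number field, $X$ a del Pezzo surface of degree one or two over $k$, and $o\in X(k)$ a point. In degree one we take for $o$ the base point of the anticanonical pencil. Put $\Lambda=\Pic X_{\bar k}$. Let $L$ be the minimal splitting field of $\Lambda$, and regard $G=\Gal(L/k)$ as a group of isometries of $\Lambda$. We denote by $\iota$ the isometry that fixes the canonical class and is equal to $-1$ on its orthogonal complement $\Lambda_0$. It is induced by the Bertini or the Geiser involution and commutes with $G$. For a general surface $G$ is the Weyl group of type $E_8$ or $E_7$, which contains $\iota$.

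For a field $F\supset k$ let $A_0(X_F)$ be the Chow group of zero-cycles of degree zero. A finite place $v$ is called {\it good} if $X$ extends to a smooth family of del Pezzo surfaces over the ring of integers of $k_v$. In this case $A_0(X_K)=0$ for every finite extension $K$ of $k_v$ \cite{CT83}. The other finite places are called {\it bad}. The Brauer--Manin pairing gives a complex
\begin{equation}\tag{CS}
A_0(X)\longrightarrow \bigoplus_v A_0(X_{k_v})\longrightarrow \Hom(\Br X,\QQ/\ZZ).
\end{equation}
Colliot-Th\'el\`ene and Sansuc \cite{CTS} conjectured that it is exact for every geometrically rational surface.

Let $S$ be the torus with the lattice of cocharacters $\Lambda$. Bloch \cite{Bl} defined a homomorphism $\Phi:A_0(X_F)\to H^1(F,S)$. It is injective, because $X$ has a rational point \cite{CT83}.

\begin{definition}
Let $F'/F$ be a cyclic extension of prime degree $\ell$, let $\gamma\in\Pic X_{F'}$ have norm zero, and let $b\in \Br(F'/F)$. Then $\gamma$ and $b$ define Tate cohomology classes of $\Gal(F'/F)$ of degrees $-1$ and $2$. Their cup product gives an element $[\gamma,b]\in H^1(F,S)$, which we call a {\it cyclic class} of degree $\ell$.
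\end{definition}

\begin{definition}
By $A_0^{c}(X_{k_v})$ we denote the subgroup of $A_0(X_{k_v})$ generated by the norms $N_{K/k_v}z$, where $K/k_v$ is a finite extension, $z\in A_0(X_K)$, and $\Phi(z)$ is a cyclic class.
\end{definition}

The main result is the following.

\begin{theorem}\label{main}
Assume that $\iota\in G$. If $X$ has degree two, assume also that $G$ is generated by involutions. Then every family $(z_v)\in\bigoplus_v A_0^{c}(X_{k_v})$ orthogonal to $\Br X$ comes from an element of $A_0(X)$.

If the decomposition group of $v$ in $G$ has squarefree order, then $A_0^c(X_{k_v})=A_0(X_{k_v})$. In particular, {\rm (CS)} is exact if this condition holds at every bad place.
\end{theorem}

\begin{corollary}\label{twists}
Let $X_0$ be a del Pezzo surface of degree one, and let $L_0$ be the splitting field of its geometric Picard group. Assume that the bad places of $X_0$ and the places above $2$ split completely in $L_0$. For $d\in k^*$ let $X_d$ be the twist of $X_0$ by the Bertini involution and the extension $k(\sqrt d)/k$. Then {\rm (CS)} is exact for $X_d$ whenever $d$ is not a square in $L_0$.
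\end{corollary}

Any $X_0$ satisfies this assumption after a finite extension of $k$ linearly disjoint from $L_0$. So the corollary applies to surfaces with Galois group $W(E_8)$, and it puts no bound on the number of bad places of $X_d$.

\begin{remark}
We do not prove the conjecture for all surfaces. Under the assumptions on $G$ the theorem shows that the homology of (CS) is a subquotient of $\bigoplus_v A_0(X_{k_v})/A_0^c(X_{k_v})$. It says nothing about local classes outside $A_0^c$, such as classes of order $4$. We also do not discuss the kernel of the first map in (CS).
\end{remark}

\begin{remark}
Salberger \cite{Sal} proved the conjecture for conic bundles. His method was extended to other fibrations in \cite{CT00,Wit,HW}; see \cite{HW} for the history. These results do not apply directly to a surface of Picard rank one. Over global function fields the local-global principle for geometrically rational surfaces is due to Tian \cite{Ti}, see also \cite{TX}. The arithmetic of a quartic del Pezzo surface is simplified by the rationality of its universal torsors with a rational point \cite{TZ}, but this rationality fails in degrees one and two \cite{STZ}.

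Section 1 rests on Salberger's argument, in a form close to \cite[\S5]{HW}. Moduli of twisted sheaves were earlier combined with the conjecture on zero-cycles in \cite{LPS}, where the conjecture serves as a hypothesis.
\end{remark}

The proof goes as follows. For $F\supset k$ put
$$\HH(F)=H^3(F(X),\QQ/\ZZ(2))/H^3(F,\QQ/\ZZ(2)).$$
A class $\xi\in H^1(F,S)$ comes from a zero-cycle exactly when a certain obstruction $\partial\xi\in\HH(F)$ vanishes. For a cyclic class this obstruction has the form $b\cup g$, where $g\in F(X)^*$.

Using $\iota$, we construct a class $\xi\in H^1(k,S)$ with the local components $\Phi(z_v)$ as a sum of corestrictions of cyclic classes. The summands involve different Brauer classes, and none of them needs to come from a zero-cycle. Each summand defines two line bundles on smooth curves in $X$, twisted by its Brauer class. We regard them as points of the relative Picard scheme of a linear system, on which the Brauer class varies. Moving the difference of these points as a zero-cycle on the Picard scheme, we change the Brauer class and keep the obstruction. In this way all summands acquire a common Brauer class $b^*$, ramified only at two good places, and $\partial\xi=b^*\cup g^*$. One more application of the same operation replaces $b^*$ by zero.

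The groups involved form a commutative diagram with exact rows.
$$
\begin{CD}
0@>>>A_0(X)@>\Phi>>H^1(k,S)@>\partial>>\HH(k)\\
@.@VVV@VVV@VVV\\
0@>>>A_0(X_{k_v})@>\Phi>>H^1(k_v,S)@>\partial>>\HH(k_v)
\end{CD}
$$

\vspace{2ex}

{\bf Further notation and standard facts.}

By a local field we mean a finite extension of some $k_v$, possibly archimedean. For such a field $K$ let $G_K\subset G$ be the image of its Galois group, and let $\Lambda_{G_K}$ be the group of coinvariants. Local duality for tori \cite[I.2]{Mi} gives an isomorphism
$$H^1(K,S)\cong(\Lambda_{G_K})_{\rm tors}.$$
It is functorial in the lattice and turns corestriction into the natural map of coinvariants. A cyclic class $[\gamma,b]$ of degree $2$ with $b\ne0$ corresponds to the image of $\gamma$; this follows by functoriality from the Tate--Nakayama theorem for the lattice $\ZZ\gamma$. The map $\Phi$ is compatible with the Brauer--Manin pairing \cite{Bl,CTS}. Thus $(z_v)$ is orthogonal to $\Br X$ exactly when the images of the classes $\Phi(z_v)$ in $\Lambda_G$ have sum zero.

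We shall use three more results.
\begin{itemize}
\item[(MS)] Let $A$ be a central simple algebra of prime degree over a field $E$ of characteristic zero, with Brauer class $b$, and let $g\in E^*$. Then $b\cup g=0$ if and only if $g$ is a reduced norm from $A$ \cite[Theorem 12.2]{MS}. The implication ``if'' holds for any degree.
\item[(K)] For a local field $K$ the classes of $R$-equivalence in $X(K)$ are open \cite{Ko}.
\item[(MB)] Let $V$ be a smooth geometrically integral variety over a number field $F$, and let $\Omega_w\subset V(F_w)$ be nonempty open sets for finitely many places $w$. Then there are a finite extension $F''/F$, totally split at these places, and a point of $V(F'')$ that lies in $\Omega_w$ at all places above $w$ \cite{MB}.
\end{itemize}

\section{The zero-cycles that split a Brauer class}

Let $Y$ be a smooth variety over a field $F$ and $\beta\in\Br Y$. We call a zero-cycle on $Y$ {\it split} if it is an integral combination of cycles $f_*[\Spec E]$, where $E/F$ is finite and $f:\Spec E\to Y$ satisfies $f^*\beta=0$. If $F$ is a local field or a number field and $N\beta=0$, then $N$ times any zero-cycle is split, because period and index coincide over such fields.

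Let $C$ be a smooth geometrically integral affine curve with smooth completion $\overline C$ and reduced boundary $B$. We denote by $\Pic^+C$ the group of divisors on $C$ modulo the divisors of functions that are equal to $1$ on $B$. Its part of degree zero is the group of rational points of the generalized Jacobian with modulus $B$.

\begin{lemma}\label{curve}
Let $F$ be a number field, $\beta\in\Br C$, and $\mu$ a divisor on $C$. Suppose that for every place $v$ the class of $\mu$ in $\Pic^+C_{F_v}$ contains a split divisor. Then so does its class in $\Pic^+C$.
\end{lemma}

\begin{proof}
Let $N\beta=0$, and fix a closed point $y$ of $C$. Choose a finite set $\Sigma$ of places, including the archimedean ones, with the following properties over the ring of $\Sigma$-integers. The curve $\overline C$ has a smooth projective model, the closure $\mathcal B$ of $B$ is \'etale and disjoint from the closures of $\mu$ and $y$, and $\beta$ extends to the complement of $\mathcal B$.

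Put $d_0=2g(\overline C)-1+\deg B$. By the Riemann--Roch theorem, a class of degree at least $d_0$ in $\Pic^+$ contains effective divisors, and they form an affine space. The map sending an effective divisor of such a degree to its class is smooth.

Fix $v\in\Sigma$. We claim that for $m\gg0$ the class of $\mu+Nmy$ over $F_v$ contains a reduced effective divisor such that $\beta$ vanishes at all its points. Observe that a morphism from a finite \'etale $F_v$-scheme to $C_{F_v}$ can be turned into an embedding by an arbitrarily small perturbation, and this does not change the pullback of $\beta$. In particular there is a reduced divisor $r$ of degree greater than $d_0$ at whose points $\beta$ vanishes.

Write $\mu-r\sim a-a'$, where $a$ and $a'$ are direct images of finite \'etale schemes killing $\beta$. For $m\gg0$ we have $my-a'\sim a''$ with $a''$ effective, and then
$$\mu+Nmy\sim r+e,\qquad e=a+(N-1)a'+Na''.$$
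The divisor $e$ is also the direct image of a finite \'etale scheme killing $\beta$. Move $r$ slightly in its class to make it disjoint from $e$. Then perturb $e$ to a reduced divisor, and compensate for the change of its class by a small motion of $r$. This proves the claim.

Take $m$ large, and let $V$ be the affine space of functions $h\in H^0(\overline C,\mu+Nmy)$ with $h|_B=1$. Put $c_h=\mu+Nmy+\dv h$. For $v\in\Sigma$ the claim gives a nonempty open set of $h\in V(F_v)$ such that $\beta$ vanishes at the points of $c_h$. By Tsen's theorem $\beta$ dies over a finite extension of $F$. Let $v_0\notin\Sigma$ split completely in that extension. By strong approximation there is $h\in V(F)$ that lies in the chosen open sets and is integral outside $\Sigma\cup\{v_0\}$.

Outside $\Sigma\cup\{v_0\}$ the closure of $c_h$ does not meet $\mathcal B$. Hence at these places $\beta$ vanishes at the points of $c_h$, as the Brauer group of the ring of integers of a nonarchimedean local field is zero. It vanishes at the places of $\Sigma$ and at $v_0$ by construction. By the Albert--Brauer--Hasse--Noether theorem $c_h$ is split, and $\mu\sim c_h-Nmy$.
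\end{proof}

The next proposition replaces local chains of rational curves by one global curve.

\begin{proposition}\label{chains}
Let $Y$ be a smooth quasi-projective geometrically integral variety of positive dimension over a number field $F$. Let $\beta\in\Br Y$ and $m,m'\in Y(F)$ satisfy $\beta(m)=\beta(m')=\beta_0$. Let $\Sigma$ be the set of places where $\beta_0\neq0$.

Suppose that for each $v\in\Sigma$ we are given a number field $F\subset F^{(v)}\subset F_v$ and rational maps $f_{v,j}:\mathbb A^1\dashrightarrow Y$ over $F^{(v)}$, $1\le j\le r_v$, defined at $0$ and $1$, with
$$f_{v,1}(0)=m,\qquad f_{v,j}(1)=f_{v,j+1}(0),\qquad f_{v,r_v}(1)=m'.$$
Suppose also that $\beta(f_{v,j}(t))$ is the restriction of $\beta_0$ for all $t\in F^{(v)}$ in the domain of $f_{v,j}$. Then there are $t_{v,j},t'_{v,j}\in F^{(v)}$ such that the cycle
$$m-m'+\sum_{v,j}N_{F^{(v)}/F}\bigl(f_{v,j}(t'_{v,j})-f_{v,j}(t_{v,j})\bigr)$$
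is the sum of a split cycle and the direct image, under a morphism $C\to Y$, of a divisor trivial in $\Pic^+C$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is nonempty. To separate the points, replace $Y$ by $Y\times\mathbb A^1$, the points $m,m'$ by $(m,0),(m',1)$, and $f_{v,j}(t)$ by $(f_{v,j}(t),(j-1+t)/r_v)$. Let $N\beta=0$. Consider the effective cycles
$$y=m+\sum N_{F^{(v)}/F}f_{v,j}(t'_{v,j}),\qquad y'=m'+\sum N_{F^{(v)}/F}f_{v,j}(t_{v,j}).$$
They have the same degree $d$.

By weak approximation we let the parameters run through a sequence with the following limits. At the place of $F^{(v)}$ defined by $F^{(v)}\subset F_v$ we require $t_{v,j}\to0$ and $t'_{v,j}\to1$. At every other place above $\Sigma$ both parameters tend to the same general element of the completion. We also require that $y+y'$ be reduced, which is a nonempty Zariski open condition. For each $v\in\Sigma$ the cycles $y$ and $y'$ then tend to the same reduced cycle $y_v$ on $Y_{F_v}$, because both limits contain each vertex of the $v$-th chain once.

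Let $\overline Y$ be a smooth projective compactification of $Y$ whose boundary is a divisor. The set of $F_v$-points of its Hilbert scheme of $2d$ points is compact. Passing to a subsequence, we may assume that $y\cup y'$ tends to a subscheme $Z_v$ for every $v\in\Sigma$. The cycle of $Z_v$ is $2y_v$, so its geometric components have length two.

By Bertini's theorem \cite{AK}, the scheme $Z_v$ lies on a smooth geometrically connected curve $\overline C_v$, transversal to the boundary and cut out in $\overline Y$ by forms of a fixed large degree. The forms of this degree vanishing on a subscheme of length $2d$ make up a vector bundle over the Hilbert scheme. So by weak approximation we can find, for the members of our sequence, complete intersection curves $\overline C\supset y\cup y'$ over $F$ that tend to $\overline C_v$ for all $v\in\Sigma$. Put $C=\overline C\cap Y$.

The generalized Jacobians of the smooth complete intersection curves transversal to the boundary form a smooth commutative group scheme \cite[8.1, 8.2]{BLR}. In this scheme the class of $y-y'$ tends $v$-adically to the zero element over $\overline C_v$. Multiplication by $N$ is \'etale, hence open on $F_v$-points. Therefore, far enough in the sequence, $y-y'$ is divisible by $N$ in $\Pic^+C_{F_v}$ for all $v\in\Sigma$, and its class contains a split divisor.

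For $v\notin\Sigma$ the divisor $y-y'$ is itself split over $F_v$, since the value of $\beta$ at each of its points is a restriction of $\beta_0$. It remains to apply Lemma \ref{curve}.
\end{proof}

\section{The modules over a central simple algebra and the change of its Brauer class}

Let $A$ be a central simple algebra of degree $n$ over a field $F\supset k$, with Brauer class $b$. By a {\it module} we mean a coherent sheaf of left $A\otimes\OO_{X_F}$-modules. Let $K_0(X_F,A)$ be their Grothendieck group. It can also be computed from the locally free modules. Over $\bar F$ a module $\EE$ has the form $\bar F^n\otimes\EE^\flat$ for a coherent sheaf $\EE^\flat$.

To a torsion module $\EE$ we assign the divisor of $\EE^\flat$, which is defined over $F$. The possible multiplicities of a prime divisor $D$ are exactly the multiples of the index of $A_{F(D)}$. We use the localization sequence for the filtration by the dimension of the support, in which the boundary map on $K_1(A_{F(X)})$ is $\dv\circ\Nrd$. It gives the following facts.
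\begin{itemize}
\item[$\bullet$] An element $x\in K_0(X_F,A)$ of rank zero is a difference of torsion modules. The corresponding divisor $c(x)$ is well defined modulo the divisors of reduced norms from $A_{F(X)}$.
\item[$\bullet$] If $c(x)$ is the divisor of a reduced norm, then $x$ is a difference of modules with finite support.
\end{itemize}
If $c(x)=\dv g$, we put
$$\eta(x)=b\cup g\in\HH(F).$$
This element depends only on $x$.

Let $E$ be a finite \'etale $F$-algebra splitting $A$, and let $W$ be an $A_E$-module of rank $n$ over $E$. Tensoring with $W$ and taking the direct image defines
$$\Ind_E:K_0(X_E)\to K_0(X_F,A).$$
This map commutes with extension of $F$, and it acts on divisors as the norm. We denote by $\chi(x)\in K_0(A)=\ZZ$ the Euler characteristic.

\begin{lemma}\label{points}
Let $n$ be prime. Suppose that $x$ has rank zero, $c(x)$ is principal, $\eta(x)=0$ and $\chi(x)=0$. Then
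$$x=\sum_j n_j\Ind_{E_j}([\OO_{y_j}]-[\OO_o]),$$
where the fields $E_j$ split $A$ and $y_j\in X(E_j)$. If $F$ is a local field lying over a good place, then $x=0$.
\end{lemma}

\begin{proof}
Let $c(x)=\dv g$. A system of local parameters at $o$ defines a specialization homomorphism $s:F(X)^*\to F^*$ and a compatible specialization in cohomology. As $b\cup g$ is constant, it is equal to $b\cup s(g)$. By (MS) the function $g/s(g)$ is a reduced norm. Hence $x$ is a combination of simple modules.

Since $n$ is prime, each simple module has the form $\Ind_E\OO_y$ with $y\in X(E)$. The class $\Ind_E[\OO_o]$ is a multiple of the simple module supported at $o$, whose Euler characteristic is $1$. As $\chi(x)=0$, we get the required formula. Over a good place $y_j$ and $o$ are rationally equivalent on $X_{E_j}$, so all the terms vanish.
\end{proof}

\begin{theorem}\label{change}
Let $F$ be a number field and $b'\in\Br F$. Let $x\in K_0(X_F,A)$ have rank zero and a principal divisor $c(x)$. Suppose that $x$ vanishes over $F_v$ for every place $v$ with $b_v\neq b'_v$. Then
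$$\eta(x)=b'\cup g'\qquad\text{for some }g'\in F(X)^*.$$
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of places with $b_v\ne b'_v$. We may assume that it is nonempty. Fix a very ample sheaf $\OO(1)$ on $X$ and write $A(-a)=A\otimes\OO(-a)$. Call a module {\it standard} if it is a direct sum of modules of this form. Every locally free module is a quotient of a standard one, with a locally free kernel. So $x=[\EE]-[\EE']$, where $\EE$ is locally free and $\EE'$ is standard.

{\bf Step 1.} We connect $\EE$ and $\EE'$ by a chain of families for each $v\in\Sigma$.

Take an extension of locally free modules and multiply its class by $t\in\mathbb A^1$. We obtain a family whose fibres at $0$ and $1$ are the direct sum and the given extension. We call it an {\it elementary family}, and we also allow the substitution $t\mapsto1-t$. All its fibres at rational points have the same class in $K_0$.

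The group $K_0$ is the group completion of the monoid of locally free modules modulo chains of elementary families. Hence over $F_v$ there is a locally free module $\mathcal W$ such that $\EE\oplus\mathcal W$ and $\EE'\oplus\mathcal W$ are connected by a chain. Adding to $\mathcal W$ the kernel of a surjection from a standard module, we may take $\mathcal W$ standard. Then $\mathcal W$ is defined over $F$. After adding these modules to $\EE$ and $\EE'$ for all $v\in\Sigma$, we may assume that $\EE$ and $\EE'$ themselves are connected by a chain over each $F_v$, $v\in\Sigma$.

A chain involves only finitely many data. The algebraic closure of $F$ in $F_v$ is existentially closed in $F_v$. So there is such a chain over a number field $F\subset F^{(v)}\subset F_v$.

{\bf Step 2.} We turn these chains into chains of rational curves in a Picard scheme.

Let $\EE'$ have $r$ summands, and let $a\gg0$. Let $\mathcal G$ be a module occurring in one of the chains, and consider a homomorphism $\psi:A(-a)^r\to\mathcal G$. Over $\bar F$ it is an arbitrary homomorphism $\OO(-a)^{rn}\to\mathcal G^\flat$ of vector bundles of the same rank. The determinant of $\mathcal G^\flat$ is constant along the chain, and $\EE'$ is standard. Therefore the degeneracy curve $Z_\psi$ belongs to a linear system $|nD_0|$, where $D_0$ is a very ample divisor over $F$ that does not depend on $\mathcal G$. We choose $D_0$ away from $o$.

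Since $\mathcal G^\flat(a)$ is globally generated, for a general $\psi$ the curve $Z_\psi$ is smooth and avoids $o$. Indeed, the locus of corank two has codimension four. For such $\psi$ the cokernel of $\psi^\flat$ is a line bundle on $Z_\psi$.

Let $U\subset|nD_0|$ be the set of smooth curves that avoid $o$. Each part of fixed degree of the Picard scheme of the universal curve over $U$ is smooth, quasi-projective and geometrically integral. The cokernel of $\psi$ defines a rational point $m_\psi$ of this scheme. The obstruction to the existence of a Poincar\'e bundle is a Brauer class $\alpha$ on it. With a suitable sign convention we have $\alpha(m_\psi)=b$, because the cokernel is an $A$-module of rank $n$ on $Z_\psi$.

Choose general homomorphisms for $\EE$ and $\EE'$ over $F$, and let $m$ and $m'$ be the resulting points. Choose also general homomorphisms over $F^{(v)}$ for the intermediate vertices of the chains. For an elementary family, the pairs $(t,\psi)$ form a vector bundle over $\mathbb A^1$, that is, an affine space. The pairs with $Z_\psi\in U$ form an open subset, which maps to the Picard scheme. Join the chosen pairs over $t=0$ and $t=1$ by a straight line.

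We obtain chains of rational maps $f_{v,j}$ from $m$ to $m'$. In particular they all lie in one part $Y$ of fixed degree. They satisfy the hypotheses of Proposition \ref{chains} for $\beta=\alpha-b'$ and $\beta_0=b-b'$.

{\bf Step 3.} We evaluate a cohomology class on the cycle given by Proposition \ref{chains}.

For a curve $Z\in U$ let $g_Z$ be the function with divisor $Z-nD_0$ and value $1$ at $o$. Together these functions form a unit $\mathbf g$ on $Y_{F(X)}$. Lift $\alpha$ to a class $\tilde\alpha\in H^2(Y,\mu_N)$, and put
$$\theta=\tilde\alpha\cup\mathbf g\in H^3(Y_{F(X)},\mu_N^{\otimes2}).$$
Evaluation and corestriction define a homomorphism from the group of zero-cycles on $Y$ to $\HH(F)$, which we also denote by $\theta$. It has three properties.

First, let $\psi_1,\psi_2$ be homomorphisms to $\mathcal G_1,\mathcal G_2$. The difference of their cokernels has class $[\mathcal G_1]-[\mathcal G_2]$, so
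$$\theta(m_{\psi_1}-m_{\psi_2})=\eta([\mathcal G_1]-[\mathcal G_2]).$$
Thus $\theta(m-m')=\eta(x)$, and $\theta$ vanishes on the norm of every difference $f_{v,j}(t')-f_{v,j}(t)$.

Second, let $C\to Y$ be a curve, and let $h$ be a function equal to $1$ on its boundary. Then $\theta$ vanishes on the direct image of $\dv h$. This is the reciprocity law for the class $h\cup\theta$ on $\overline C_{F(X)}$, whose residues on the boundary are zero.

Third, let $y\in Y(E)$ satisfy $\beta(y)=0$. The value of $\theta$ on the direct image of $y$ is
$$\cores_{E/F}(b'\cup\mathbf g(y))=b'\cup N_{E/F}\,\mathbf g(y).$$

The theorem now follows from Proposition \ref{chains}.
\end{proof}

\section{The obstruction attached to a cyclic class}

Let $F\supset k$ be a field, and put $Q=K_2\bar F(X)/K_2\bar F$. Let $\mathcal Z$ be the kernel of the divisor map on $\bigoplus_D\bar F(D)^*$, where $D$ runs through the integral curves on $X_{\bar F}$. By \cite{Bl} the Gersten complex gives an exact sequence
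\begin{equation}\label{bloch}
0\to Q\to\mathcal Z\to\Lambda\otimes\bar F^*\to0
\end{equation}
and an identification $H^1(F,\mathcal Z)=A_0(X_F)$. This is the definition of $\Phi$. Hence the image of $\Phi$ is the kernel of the boundary map $\partial:H^1(F,S)\to H^2(F,Q)$.

Let $[\gamma,b]$ be a cyclic class defined by $F'/F$. Represent $\gamma$ by a divisor $D$ on $X_{F'}$, and write $N_{F'/F}D=\dv g_\gamma$. The isomorphism in the next lemma is due to Kahn \cite{Ka1,Ka2}. We recall its construction in order to compute $\partial$.

\begin{lemma}\label{boundary}
There is an isomorphism $\HH(F)\cong H^2(F,Q)$, compatible with restriction and corestriction, under which $\partial[\gamma,b]=\pm\, b\cup g_\gamma$. The class $b\cup g_\gamma$ is unramified on $X_F$.
\end{lemma}

\begin{proof}
Consider the Hochschild--Serre spectral sequence for the \'etale motivic cohomology of $F(X)$ with coefficients $\ZZ(2)$, taken relative to that of $F$. The cohomology of $F$ injects into that of $F(X)$, as one sees by specializing at $o$. So the abutment in degree four is $\HH(F)$.

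The coefficient modules in the rows $q\le1$ are uniquely divisible by the theorems of Suslin, Merkurjev--Suslin and Levine (see \cite{Ka1,Ka2}). The module in the row $q=2$ is $Q$. The row $q=3$ vanishes by Hilbert's theorem 90 in weight two, and the higher rows vanish because $\bar F(X)$ has cohomological dimension two. This gives the isomorphism. Cup product with $g\in F(X)^*$ is compatible with the spectral sequences. Hence $b\cup g$ corresponds, up to sign, to the image of $b\in H^2(F,\bar F^*)$ under the map $c\mapsto\{g,c\}$.

Now tensor the sequence
$$0\to\bar F(X)^*/\bar F^*\to\Div X_{\bar F}\to\Lambda\to0$$
with $\bar F^*$. The result maps to (\ref{bloch}), by symbols on the left and by the identity on the right. In the Tate cohomology of $\Gal(F'/F)$ the boundary of $\gamma$ is the class of $g_\gamma$. Boundary maps commute with cup product with $b$, which proves the formula.

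Finally, consider a component of $\dv g_\gamma$. Either its function field contains $F'$, or its multiplicity is divisible by $[F':F]$. In both cases the residue of $b\cup g_\gamma$ along it is zero.
\end{proof}

In the next two propositions $b^*\in\Br k$ is a class that vanishes at all bad and archimedean places.

\begin{proposition}\label{common}
Let $F/k$ be finite, and let $[\gamma,b]$ be a cyclic class of degree $\ell$ over $F$. Suppose that each place $w$ of $F$ with $b_w\ne0$ satisfies one of the conditions:
\begin{itemize}
\item[(i)] the restriction of $[\gamma,b]$ to $F_w$ lies in $\Phi(A_0(X_{F_w}))$;
\item[(ii)] $b_w$ is the restriction of $b^*$.
\end{itemize}
Then $\partial\cores_{F/k}[\gamma,b]=b^*\cup g^*$ for some $g^*\in k(X)^*$.
\end{proposition}

\begin{proof}
Let $T$ be the set of places with $b_w\neq0$, and let $A$ be an algebra of degree $\ell$ in the class $b$. Put
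$$\lambda=[\OO(D)]-[\OO]-(\chi(\OO(D))-1)[\OO_o]\in K_0(X_{F'}),\qquad x=\Ind_{F'}\lambda.$$
Then $x$ has rank zero, $\chi(x)=0$ and $c(x)=\dv g_\gamma$. Let $w\in T$ satisfy (i). By Lemmas \ref{boundary} and \ref{points}, over $F_w$ we have
$$x=\sum_j n_{w,j}\Ind_{K_{w,j}}([\OO_{y_{w,j}}]-[\OO_o]),\qquad y_{w,j}\in X(K_{w,j}).$$
We shall make these points global at the cost of a finite extension of $F$.

The degree of $K_{w,j}/F_w$ is divisible by $\ell$, since this extension splits $b_w$. By weak approximation and Krasner's lemma there is an extension $E_{w,j}/F$ with $E_{w,j}\otimes F_w=K_{w,j}$ that splits $b$ at the other places of $T$ as well.

Apply (MB) to the product of the Weil restrictions $R_{E_{w,j}/F}X$ and to the places of $T$. The open conditions, provided by (K), are that the factor with index $(w,j)$ be $R$-equivalent to $y_{w,j}$ at $w$ and to $o$ at the other places of $T$. We obtain an extension $F''/F$, totally split at $T$, and points $\tilde y_{w,j}\in X(E_{w,j}\otimes F'')$.

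Choose one place $w''$ of $F''$ above each $w\in T$. Let $b''\in\Br F''$ have the same invariant at $w''$ as $b$ has at $w$, and invariant zero at all other places. Then $\cores_{F''/F}b''=b$. The algebras $F'\otimes F''$ and $E_{w,j}\otimes F''$ split $b''$, because they do so at every place. So for an algebra $A''$ of degree $\ell$ in the class $b''$ we can form the element
$$x''=\Ind_{F'\otimes F''}\lambda-\sum_{w,j}n_{w,j}\Ind_{E_{w,j}\otimes F''}([\OO_{\tilde y_{w,j}}]-[\OO_o])$$
of $K_0(X_{F''},A'')$. It has rank zero, $\chi(x'')=0$ and $\eta(x'')=b''\cup g_\gamma$.

Let $u$ be a place of $F''$ where $b''$ differs from the restriction of $b^*$. There are two cases. If $u=w''$, then $w$ satisfies (i), and $x''$ vanishes at $u$ by construction. Otherwise $b''_u=0$ and $b^*_u\neq0$. Then $u$ lies above a good place, and $x''$ vanishes at $u$ by Lemma \ref{points}.

Theorem \ref{change} now gives $b''\cup g_\gamma=b^*\cup g'$ for some $g'\in F''(X)^*$. By the projection formula, corestriction to $k$ turns this into
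$$\cores_{F/k}(b\cup g_\gamma)=b^*\cup N_{F''/k}\,g'.$$
It remains to use Lemma \ref{boundary}.
\end{proof}

\begin{proposition}\label{vanish}
Let $b^*$ have prime order, and let $g^*\in k(X)^*$. Suppose that $b^*\cup g^*$ is unramified on $X$ and vanishes in $\HH(k_v)$ whenever $b^*_v\ne0$. Then it vanishes in $\HH(k)$.
\end{proposition}

\begin{proof}
Let $A$ be the division algebra in the class $b^*$. It has prime degree. Since the residues vanish, the multiplicity of each prime divisor $D$ in $\dv g^*$ is divisible by the index of $A_{k(D)}$. Hence there is $x\in K_0(X,A)$ of rank zero with $c(x)=\dv g^*$. Subtracting a multiple of the simple module supported at $o$, we may assume that $\chi(x)=0$. By Lemma \ref{points} the element $x$ vanishes at every place with $b^*_v\ne0$. Apply Theorem \ref{change} with $b'=0$.
\end{proof}

\section{The construction of the global zero-cycle}

Here we prove Theorem \ref{main}. We begin with its local assertion.

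\begin{lemma}\label{squarefree}
Let $K/k_v$ be a finite extension such that $G_K$ has squarefree order. Then $N_{K/k_v}A_0(X_K)\subset A_0^c(X_{k_v})$.
\end{lemma}

\begin{proof}
The group $A_0(X_K)$ embeds in $H^1(K,S)$, so it is killed by $|G_K|$. Let $\ell$ be a prime divisor of $|G_K|$, and let $K_1$ be the fixed field of a Sylow $\ell$-subgroup. The degree $[K_1:K]$ is prime to $\ell$, so the $\ell$-primary part of $A_0(X_K)$ consists of norms from $K_1$. Over $K_1$ the torus $S$ is split by a cyclic extension of degree $\ell$. By the Tate--Nakayama theorem every element of $H^1(K_1,S)$ is a cyclic class.
\end{proof}

At an archimedean place the decomposition group has order at most two, and at a good place $A_0(X_{k_v})=0$. So the second part of Theorem \ref{main} follows from the lemma and the first part.

A cyclic class of degree $\ell$ is killed by $\ell$. We may therefore treat the primary components of $(z_v)$ separately. For each local field $K$ below we fix an embedding $\bar k\subset\bar K$.

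\begin{proposition}\label{odd}
Assume that $\iota\in G$. Let $K/k_v$ be finite, and let $z\in A_0(X_K)$ be such that $\Phi(z)=[\gamma,b]$ is a cyclic class of odd degree. Then there is an element of $A_0(X)$ equal to $N_{K/k_v}z$ at $v$ and to zero at all other places.
\end{proposition}

\begin{proof}
We may assume that $z\neq0$. The torsion of $\Lambda_{G_K}$ is represented by elements of $\Lambda_0$, so it is killed by $2$ if $\iota\in G_K$. Thus $\iota\notin G_K$.

Put $H=G_K\times\langle\iota\rangle$. By Krasner's lemma choose a dense number field $F_1\subset K$ that contains $L^H$ and is linearly disjoint from $L$ over $L^H$. Then $F=F_1L^{G_K}$ is a quadratic extension of $F_1$. The given place of $F_1$ splits in $F$ into two places $w_1$ and $w_2$, both with completion $K$. They are exchanged by $\iota$. The field of definition of $\gamma$ over $F$ is cyclic of the same degree as over $K$, and it is inert at $w_1$ and $w_2$.

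Let $\tilde b\in\Br F$ have the components $b$ at $w_1$, $-b$ at $w_2$, and zero elsewhere. The cyclic class $[\gamma,\tilde b]$ restricts to $[\gamma,b]$ at $w_1$ and to $[\iota\gamma,-b]=[\gamma,b]$ at $w_2$. So condition (i) of Proposition \ref{common} holds at both places.

Applying that proposition with $b^*=0$, we see that $\cores_{F/k}[\gamma,\tilde b]$ comes from $A_0(X)$. Since $\Phi$ is injective, the corresponding zero-cycle is equal to $2N_{K/k_v}z$ at $v$ and to zero elsewhere. As $z$ has odd order, a multiple of this cycle has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{odd} it remains to treat the $2$-primary component of $(z_v)$, which is again orthogonal to $\Br X$. Write it as a finite sum of classes $N_{K_i/k_{v_i}}z_i$, where $\Phi(z_i)=[\gamma_i,c_i]$ is a cyclic class of degree $2$ with $c_i\ne0$ and $\gamma_i\neq0$. The places $v_i$ may repeat. The group $G_{K_i}$ acts on $\ZZ\gamma_i$ by a nontrivial character, so $\gamma_i\in\Lambda_0$. The orthogonality to $\Br X$ means that
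\begin{equation}\label{relation}
\sum_i\gamma_i=\sum_j(\sigma_j-1)\delta_j,\qquad\sigma_j\in G,\quad\delta_j\in\Lambda.
\end{equation}

{\bf Step 1.} We reduce to the case where all $\delta_j$ lie in $\Lambda_0$.

In degree one the lattice $\Lambda_0$ is a $G$-equivariant direct summand of $\Lambda$, and it suffices to project.

In degree two the group $G$ is generated by involutions, so we may take all $\sigma_j$ to be involutions. We discard the zero terms. By the Chebotarev theorem there is a good place $v$ with $G_{k_v}=\langle\sigma_j\rangle$. The element $(1-\sigma_j)\delta_j$ and the nonzero element of $\Br(k_v)[2]$ define a cyclic class at $v$. This class is zero, because $(1-\sigma_j)\delta_j$ vanishes in $\Lambda_{G_{k_v}}$. Add all these classes to our list, with $z_i=0$. The right hand side of (\ref{relation}) then becomes zero.

{\bf Step 2.} We construct $\xi\in H^1(k,S)$ with the local components $\Phi(z_v)$.

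Choose a good place $p$, different from all $v_i$, with $G_{k_p}=\langle\iota\rangle$. It splits completely in the field $L^{\iota}$, which is Galois over $k$. Let $\mathfrak p$ be the place of $L^\iota$ defined by the embedding $\bar k\subset\bar k_p$.

The group $H_i=G_{K_i}\langle\iota\rangle$ preserves $\ZZ\gamma_i$, and $\iota\gamma_i=-\gamma_i$. Choose a dense number field $F_i\subset K_i$ that contains $L^{H_i}$ and is totally split over the place of $L^{H_i}$ below $\mathfrak p$. Let $w_i$ be the place of $F_i$ with completion $K_i$, and let $u_i$ be a place of $F_i$ over that place of $L^{H_i}$.

The field of definition of $\gamma_i$ is a quadratic extension of $F_i$, which is not split at $w_i$ or at $u_i$. So it splits the class $b_i\in\Br F_i$ whose only nonzero invariants are $1/2$ at $w_i$ and at $u_i$. The class
$$\xi_i=\cores_{F_i/k}[\gamma_i,b_i]$$
has the component $\Phi(N_{K_i/k_{v_i}}z_i)$ at $v_i$ and the component $\gamma_i\in\Lambda_{\langle\iota\rangle}$ at $p$. Its other components are zero.

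If $\sigma_j\in\langle\iota\rangle$, put $\xi'_j=0$. Otherwise let $b'_j\in\Br L^\iota$ be the class whose only nonzero invariants are $1/2$ at $\mathfrak p$ and at the place defined by the embedding $L^\iota\xrightarrow{\sigma_j}L^\iota\subset k_p$. This class is split by $L$, and we put
$$\xi'_j=\cores_{L^\iota/k}[\delta_j,b'_j].$$
The image of $\Lambda_0$ in $\Lambda_{\langle\iota\rangle}$ is killed by $2$. So in both cases $\xi'_j$ has the component $(\sigma_j-1)\delta_j$ at $p$ and zero elsewhere.

By (\ref{relation}) the components at $p$ cancel in
$$\xi=\sum_i\xi_i-\sum_j\xi'_j.$$
Hence $\xi$ has the component $\Phi(z_v)$ at every place $v$.

{\bf Step 3.} We show that $\partial\xi=0$.

Choose another good place $p'$, and let $b^*\in\Br k$ be the class whose only nonzero invariants are $1/2$ at $p$ and at $p'$. Proposition \ref{common} applies to all the cyclic classes of Step 2. Indeed, the places $w_i$ satisfy (i). All other places where the classes $b_i$ or $b'_j$ are nonzero have completion $k_p$, so they satisfy (ii).

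Adding the resulting equalities, we get $\partial\xi=b^*\cup g^*$ for some $g^*\in k(X)^*$. This class is unramified on $X$ by Lemma \ref{boundary}, since residues commute with corestriction. It vanishes in $\HH(k_p)$ and in $\HH(k_{p'})$, because $\xi$ vanishes at every good place. By Proposition \ref{vanish} we have $\partial\xi=0$.

Thus $\xi=\Phi(z)$ for some $z\in A_0(X)$. The injectivity of $\Phi$ over $k_v$ shows that $z$ maps to $z_v$ for all $v$.
\end{proof}

\section{Appendix}

We deduce Corollary \ref{twists} from the following local statement.

\begin{proposition}\label{ramified}
Let $K=k_v$ be nonarchimedean, of odd residue characteristic. Let $X$ be the twist, by the Bertini involution and a ramified quadratic extension $K(\sqrt d)/K$, of a del Pezzo surface $X_0$ of degree one with good reduction. Then $A_0^c(X_K)=A_0(X_K)$.
\end{proposition}

\begin{proof}
Over any finite extension of $K$ the group $A_0$ of $X$ is killed by $2$, because it vanishes after adjoining $\sqrt d$. Let $\mathcal X_0$ be the smooth model of $X_0$. The fixed scheme of the Bertini involution on it is smooth. Its generic fibre is the disjoint union of $o$ and a curve $R$ with good reduction, and it also embeds in $X$.

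We claim that every $y\in X(E)$, where $E/K$ is finite, is rationally equivalent on $X_E$ to a point of $R\sqcup\{o\}$. If the ramification index of $E/K$ is even, then $X_E$ has good reduction and $y\sim o$.

Otherwise $E(\sqrt d)/E$ is ramified. Regard $y$ as an integral point of $\mathcal X_0$ over $E(\sqrt d)$. Its reduction is fixed by the involution, so it lifts to an $E$-point $y'$ of the fixed scheme. Up to sign, $\Phi(y-y')$ is the class of the torsor of isomorphisms between the fibres at $y$ and $y'$ of a universal torsor over $X$ \cite{CTS}.

Over the maximal unramified extension of $E(\sqrt d)$, the universal torsor rigidified at $o$ extends canonically to $\mathcal X_0$. The two fibres have the same reduction. The isomorphisms that reduce to the identity therefore form a Galois stable torsor under the principal units of $S$. This group is uniquely $2$-divisible, so $\Phi(y-y')$ has odd order. Hence it is zero, and the claim follows.

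A general anticanonical curve meets $R$ in the divisor $u_0$ of its three nonzero $2$-torsion points, and $u_0\sim3o$ on $X$. For a divisor $u$ on $R$, the class $3(u-\deg(u)\,o)$ is thus the image of the divisor $3u-\deg(u)\,u_0$ of degree zero. As $A_0(X_K)$ is killed by $2$, the map $\Pic^0R\to A_0(X_K)$ is surjective.

Let $K_1/K$ be a finite unramified extension that splits the Picard group of $X_0$. The curve $R$ has good reduction, so it has a divisor of degree one, and $\Pic^0$ is the group of points of its Jacobian. The norm $\Pic^0R_{K_1}\to\Pic^0R$ is surjective by Lang's theorem and Hensel's lemma. Hence $A_0(X_K)$ consists of norms from $K_1$. Since $G_{K_1}=\langle\iota\rangle$, Lemma \ref{squarefree} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twists}]
Since $\sqrt d\notin L_0$, the Galois group of $X_d$ contains $\iota$. At the archimedean places, the places above $2$ and the bad places of $X_0$, its decomposition groups have order at most two. Any other place is either good for $X_d$ or is covered by Proposition \ref{ramified}. So $A_0^c=A_0$ at all places, and Theorem \ref{main} applies.
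\end{proof}

\end{document}
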